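\documentclass{amsart}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\mre}{Re}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\title{Hilbert points and extremal kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	A theorem of Brevig, Ortega-Cerd\`a, and Seip identifies the Hilbert points in $H^p(\T)$, for $1\leq p\leq\infty$ and $p\neq2$, as the nonzero multiples of inner functions. We give a short proof that treats all these exponents at once: a Hilbert point is the complex conjugate of its own extremal kernel, so it gives equality in H\"older's inequality when paired with itself. We also deduce the projection formula and the description of $1$-homogeneous Hilbert points due to the same authors from one application of Green's formula. The latter argument disproves their conjecture that this description extends to $1\leq p<2$.
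\end{abstract}

\maketitle

\section{Introduction}
Inner functions are defined by a condition on their modulus, but they can also be recognized from the geometry of the Hardy spaces that contain them. This was discovered by Brevig, Ortega-Cerd\`a, and Seip \cite{BOS}, who introduced the following notion. Let $1\leq p\leq\infty$, let $\|\cdot\|_p$ be the $L^p$ norm with respect to the Haar probability measure $m_d$ on the torus $\T^d$, and write $\langle f,g\rangle:=\int f\overline{g}\,dm_d$. A function $\varphi\not\equiv0$ in $H^p(\T^d)$ is a \emph{Hilbert point} in that space if
\begin{equation}\label{eq:def}
	\|\varphi\|_p\leq\|\varphi+f\|_p
\end{equation}
for all $f$ in $H^p(\T^d)$ that are orthogonal to $\varphi$. For $p<2$, the integral $\langle f,\varphi\rangle$ need not exist, and orthogonality is taken to mean that $f$ is a limit in $H^p(\T^d)$ of polynomials $g$ with $\langle g,\varphi\rangle=0$. All polynomials in this paper are analytic.

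Our chief purpose is to give a simpler proof of the main theorem of \cite{BOS}.

\begin{theorem}[{\cite[Thm.~1.1]{BOS}}]\label{thm:inner}
	For $1\leq p\leq\infty$ with $p\neq2$, the Hilbert points in $H^p(\T)$ are precisely the nonzero multiples of inner functions.
\end{theorem}

The proof in \cite{BOS} consists of two separate arguments, each resting on its own duality criterion. For $p<\infty$, the theory of best approximation in $L^p$ is used to derive the nonlinear equation $P(|\varphi|^{p-2}\varphi)=\lambda\varphi$, where $P$ is the Riesz projection, and this equation is tested against polynomial multiples of $\varphi$. For $p=\infty$, the function is factored as $\varphi=IE$, with $I$ inner and $E$ outer, and a quotient is differentiated along the family $IE^{1+\eta}$. Bampouras and Brevig \cite{BB} have since placed the duality in an abstract setting and simplified the sufficiency part for $p=1$, but they refer to \cite{BOS} for the necessity part.

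We will use one argument for all $p$, and it requires no nonlinear equation, no factorization, and no differentiation. Let $q$ be the conjugate exponent of $p$. The functional $\langle\cdot,\varphi\rangle$ is represented by a kernel $\overline{\varphi}+k$ of least norm in $L^q(\T)$, where $k$ is analytic and has mean zero. At a Hilbert point, the product $\varphi(\overline{\varphi}+k)$ is nonnegative. Thus $\varphi k$ is both real and analytic, and so $k=0$. What remains is the identity $\|\varphi\|_2^2=\|\varphi\|_p\|\varphi\|_q$, which forces $|\varphi|$ to be constant.

Kernels of least norm, and the positivity of their products with extremal functions, belong to the classical method of Havinson and of Rogosinski and Shapiro \cite{RS} (see \cite[Ch.~8]{Duren}). Such a kernel is used for $p=1$ in \cite[Lem.~5]{BB} to recover the nonlinear equation, and multiplication by $\varphi$ is also the key step for $p<\infty$ in \cite{BOS}. The saving here comes from observing that only the sign of the product matters.

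The other central results of \cite{BOS} concern $1$-homogeneous polynomials, and we give short proofs of these as well. Let $A$ be area measure, normalized so that the unit disc $\D$ has measure $1$.

\begin{theorem}[{\cite[Thm.~1.2]{BOS}}]\label{thm:formula}
	If $1\leq p<\infty$ and $\varphi(z)=c_1z_1+\cdots+c_dz_d$, then
	\[P\big(|\varphi|^{p-2}\varphi\big)(z)=\frac p2\sum_{j\,:\,c_j\neq0}c_jz_j\int_{\T^d}\int_{\D}\Big|c_jw+\sum_{l\neq j}c_l\zeta_l\Big|^{p-2}\,dA(w)\,dm_d(\zeta).\]
\end{theorem}

\begin{theorem}[{\cite[Thms.~1.3 and~1.4]{BOS}}]\label{thm:linear}
	Let $\varphi(z)=c_1z_1+\cdots+c_dz_d$ be nontrivial.
	\begin{enumerate}
		\item[(a)] For $1\leq p\leq\infty$, a sufficient condition for $\varphi$ to be a Hilbert point in $H^p(\T^d)$ is that $|c_j|=|c_l|$ whenever $c_jc_l\neq0$.
		\item[(b)] For $2<p\leq\infty$, this condition is also necessary.
	\end{enumerate}
\end{theorem}

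Theorem~\ref{thm:formula} is obtained in \cite{BOS} from multinomial identities for even $p$, followed by two approximation arguments. We will see that it is Green's formula in the variable $z_j$. This way of passing from circles to discs is known from work on Khintchin's inequality; see Baernstein and Culverhouse \cite{BC} and, for the form closest to ours, Jakimiuk, Tang, and Tkocz \cite[Lem.~3]{JTT}. Our proof of Theorem~\ref{thm:linear}~(b) is a pared-down version of the Schur concavity argument in that literature (compare \cite[Lem.~6]{JTT}), in which two variables are rotated together.

It was conjectured in \cite[Conj.~3.1]{BOS} that part (b) holds for $1\leq p<2$ too. As a byproduct of our proof, we find that it does not.

\begin{theorem}\label{thm:example}
	For all but at most finitely many $p$ in $[1,2)$, there is a positive number $b\neq1$ such that $z_1+bz_2+z_3$ is a Hilbert point in $H^p(\T^3)$.
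\end{theorem}

The paper has three further sections. Section~\ref{sec:inner} contains the whole proof of Theorem~\ref{thm:inner}. Theorems~\ref{thm:formula} and~\ref{thm:linear} are proved in Section~\ref{sec:linear}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

\section{Extremal kernels and inner functions}\label{sec:inner}
We write $m:=m_1$. Besides the Hahn--Banach theorem, we use two classical facts due to F. and M.~Riesz \cite[Thms.~2.2 and~3.8]{Duren}: a nontrivial function in $H^1(\T)$ is nonzero almost everywhere, and a complex measure on $\T$ that annihilates the polynomials is absolutely continuous.

We begin by restating the definition as an inequality (compare \cite[Thm.~2.2~(b)]{BOS} and \cite[Thm.~2]{BB}). The first paragraph of the proof serves only to dispose of the convention for $p<2$.

\begin{lemma}\label{lem:bound}
	Let $1\leq p\leq\infty$. A Hilbert point $\varphi$ in $H^p(\T)$ belongs to $H^2(\T)$, and for every polynomial $g$ we have
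	\[\|\varphi\|_p\,|\langle g,\varphi\rangle|\leq\|\varphi\|_2^2\,\|g\|_p.\]
\end{lemma}

\begin{proof}
	Suppose that $p<2$, and let $Y$ be the space of polynomials orthogonal to $\varphi$. Since \eqref{eq:def} fails for $f=-\varphi$, the space $Y$ is not dense in $H^p(\T)$, and hence not in $H^2(\T)$. Any $h$ in $H^2(\T)$ orthogonal to $Y$ is a multiple of $\varphi$, because the functional $\langle\cdot,h\rangle$ on the polynomials vanishes wherever $\langle\cdot,\varphi\rangle$ does. Thus $\varphi$ is in $H^2(\T)$, and its orthogonal complement there is the $H^2$ closure of $Y$.

	Consequently, for every $p$, we may apply \eqref{eq:def} to any $f$ in $H^p(\T)\cap H^2(\T)$ with $\langle f,\varphi\rangle=0$. If $\langle g,\varphi\rangle\neq0$, we choose $f=\|\varphi\|_2^2\,g/\langle g,\varphi\rangle-\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
	If $|\varphi|=C>0$ almost everywhere and $f$ is orthogonal to $\varphi$, then $C^2=\langle\varphi+f,\varphi\rangle\leq C\|\varphi+f\|_p$, which is \eqref{eq:def}.

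	Conversely, let $\varphi$ be a Hilbert point, scaled so that $\|\varphi\|_2=1$, and let $1/p+1/q=1$. By Lemma~\ref{lem:bound} and the Hahn--Banach theorem, there is a function $\psi$ such that
	\[\|\varphi\|_p\|\psi\|_q\leq1\qquad\text{and}\qquad\int_\T g\psi\,dm=\int_\T g\overline{\varphi}\,dm\]
	for all polynomials $g$. (For $p=\infty$, we extend the functional to $C(\T)$ and get a measure $\mu$. It has the form $\psi\,dm$ because $\mu-\overline{\varphi}\,dm$ annihilates the polynomials.) In other words, $\psi=\overline{\varphi}+k$, where $k$ is in $H^1(\T)$ and has mean zero. The product $\varphi k$ is also an $H^1$ function of mean zero, since $\varphi$ and $k=\psi-\overline{\varphi}$ both lie in $H^2(\T)$ if $p<2$, while $k$ lies in $H^q(\T)$ if $p>2$. Therefore
	\begin{equation}\label{eq:chain}
		1=\int_\T\big(|\varphi|^2+\varphi k\big)\,dm=\int_\T\varphi\psi\,dm\leq\int_\T|\varphi\psi|\,dm\leq\|\varphi\|_p\|\psi\|_q\leq1,
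	\end{equation}
	and equality holds throughout.

	Equality in the first inequality says that $|\varphi|^2+\varphi k\geq0$, so $\varphi k$ is real. All Fourier coefficients of a real $H^1$ function of mean zero vanish, and hence $\varphi k=0$. As $\varphi\neq0$ almost everywhere, we conclude that $\psi=\overline{\varphi}$.

	Equality in the second inequality, which is H\"older's, now says that $|\varphi|^p$ and $|\varphi|^q$ are proportional, or that $|\varphi|=\|\varphi\|_\infty$ almost everywhere if one of the exponents is infinite. Since $p\neq q$, the modulus of $\varphi$ is constant.
\end{proof}

\begin{remark}
	In effect, \eqref{eq:chain} shows that a Hilbert point in $H^p(\T)$ is a Hilbert point in all of $L^p(\T)$. Hilbert points in $L^p$ spaces, including vector-valued ones, were described by Brevig and Grepstad \cite{BG}.
\end{remark}

\section{Green's formula and \texorpdfstring{$1$}{1}-homogeneous polynomials}\label{sec:linear}
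For $1\leq p<\infty$, set $N(v):=|v|^{p-2}v$, with $N(0):=0$.

\begin{lemma}\label{lem:green}
	If $u$ and $c$ are complex numbers and $u\neq0$, then
	\[\int_\T N(u\zeta+c)\,\overline{\zeta}\,dm(\zeta)=\frac p2\,u\int_\D|uw+c|^{p-2}\,dA(w).\]
\end{lemma}

\begin{proof}
	This is Green's formula $\int_\T G(\zeta)\overline{\zeta}\,dm(\zeta)=\int_\D\partial_wG\,dA$ for $G(w):=N(uw+c)$, whose Wirtinger derivative is $\partial_wG=\frac p2u|uw+c|^{p-2}$. The point $-c/u$ is harmless: $\partial_wG$ is integrable and $G$ is bounded near it, so removing a disc of radius $\delta$ about this point changes both sides by $o(1)$ as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
	Since $N(\varphi(\zeta z))=\zeta N(\varphi(z))$ for $\zeta$ in $\T$, the function $P(N(\varphi))$ is a linear combination of $z_1,\ldots,z_d$. Its coefficient $\langle N(\varphi),z_j\rangle$ vanishes if $c_j=0$. Otherwise we integrate first in $z_j$ and use Lemma~\ref{lem:green} with $u=c_j$.
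\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear} \textup{(a)}]
	Let $p<\infty$. By symmetry, the integrals in Theorem~\ref{thm:formula} coincide, so $P(N(\varphi))$ is a multiple of $\varphi$. Any $f$ in $H^p(\T^d)$ orthogonal to $\varphi$ is then orthogonal to the bounded function $N(\varphi)$, and
	\begin{equation}\label{eq:holder}
		\|\varphi\|_p^p=\langle\varphi+f,N(\varphi)\rangle\leq\|\varphi+f\|_p\|\varphi\|_p^{p-1}.
	\end{equation}
	This gives \eqref{eq:def}, and we let $p\to\infty$ to reach the endpoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear} \textup{(b)}]
	Suppose that the condition fails. After rotating and permuting the variables, we have $\varphi=u+R$, where $u:=az_1+bz_2$ with $a>b>0$ and $R$ depends only on $z_3,\ldots,z_d$. The function $f:=az_2-bz_1$ is orthogonal to $\varphi$, and we claim that $\|\varphi-tf\|_p<\|\varphi\|_p$ for small $t>0$. For $p=\infty$, the norm is the sum of the moduli of the coefficients, and it drops by $t(a-b)$.

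	For $p<\infty$, the derivative of $\|\varphi-tf\|_p^p$ at $t=0$ is $-p\mre\langle N(\varphi),f\rangle$. In this inner product, we replace $(z_1,z_2)$ by $(\zeta z_1,\zeta z_2)$ and average over $\zeta$ in $\T$. Lemma~\ref{lem:green} yields
	\[\langle N(\varphi),f\rangle=\frac p2\int_{\T^2}u\overline{f}\,W(|u|)\,dm_2,\qquad W(r):=\int_{\T^d}\int_\D|rw+R|^{p-2}\,dA(w)\,dm_d.\]
	If $z_2\overline{z_1}=e^{i\theta}$, then $u\overline{f}=a^2e^{-i\theta}-b^2e^{i\theta}$. Taking real parts and pairing $\theta$ with $\pi-\theta$, we get
	\begin{equation}\label{eq:pair}
		\mre\langle N(\varphi),f\rangle=\frac{p(a^2-b^2)}{2\pi}\int_0^{\pi/2}\Big(W\big(|a+be^{i\theta}|\big)-W\big(|a-be^{i\theta}|\big)\Big)\cos\theta\,d\theta.
	\end{equation}
	As $p>2$, the function $w\mapsto|w+c|^{p-2}$ is subharmonic, and its Laplacian is strictly positive for $w\neq-c$. Its means over concentric discs therefore increase strictly with the radius, so $W$ is strictly increasing. Since $|a+be^{i\theta}|>|a-be^{i\theta}|$ for $0<\theta<\pi/2$, the quantity \eqref{eq:pair} is positive.
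\end{proof}

\section{A Hilbert point in \texorpdfstring{$H^p(\T^3)$ for $p<2$}{Hp(T3) for p<2}}\label{sec:example}
The derivation of \eqref{eq:pair} is valid for $1\leq p<\infty$ and any distinct positive $a$ and $b$. For $p<2$, however, $W$ need not be monotone, and we will use this to make the integral vanish.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
	For $\varphi(z)=z_1+bz_2+z_3$, we have $a=1$, $f=z_2-bz_1$, and
	\[W(r)=\int_\D|rw+1|^{p-2}\,dA(w)=\frac2{r^2}\int_0^rM(s)\,s\,ds,\qquad M(s):=\int_\T|s\zeta+1|^{p-2}\,dm(\zeta).\]
	For every $p>0$, the function $W$ is continuous on $[0,\infty)$. Hence the integral in \eqref{eq:pair}, which we denote by $J_p(b)$, is defined and continuous for all $b>0$. By Theorem~\ref{thm:formula}, we have $P(N(\varphi))=\alpha(z_1+z_3)+\beta z_2$ with $\alpha$ and $\beta$ real. If $b\neq1$ and $J_p(b)=0$, then \eqref{eq:pair} gives $\beta=b\alpha$. Thus $P(N(\varphi))=\alpha\varphi$, and $\varphi$ is a Hilbert point by \eqref{eq:holder}.

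	Fix $1\leq p<2$. To find a zero of $J_p$, we note that $W$ is locally absolutely continuous on $(0,\infty)$, and that for $r\neq1$,
	\[rW'(r)=2\big(M(r)-W(r)\big)\qquad\text{and}\qquad M(r)=r^{p-2}M(1/r).\]
	The function $|w+1|^{p-2}$ is smooth in $\D$ with Laplacian $(p-2)^2|w+1|^{p-4}>0$, so $M$ is strictly increasing on $[0,1)$. Its left limit at $1$, which may be infinite, therefore exceeds the average $W(1)$. By the second identity, the right limit is the same. Hence $W$ is strictly increasing near $1$, and $J_p(b)>0$ for small $b>0$. On the other hand, $M(r)\sim r^{p-2}$ and $W(r)\sim\frac2pr^{p-2}$ as $r\to\infty$. Hence $W$ is eventually strictly decreasing, and $J_p(b)<0$ for large $b$. It follows that $J_p(b)=0$ for some $b>0$.

	This zero differs from $1$ whenever $J_p(1)\neq0$. By dominated convergence, the function $p\mapsto J_p(1)$ is analytic in the half-plane $\mre p>0$. It is positive for $p>2$, where $W$ is strictly increasing, so it has only finitely many zeros in $[1,2]$.
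\end{proof}

\begin{remark}
	The argument does not decide whether there are any exceptional exponents in Theorem~\ref{thm:example}.
\end{remark}

\end{document}
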